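\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cr}{\mathcal{R}}
\newcommand{\Cl}{\mathcal{C}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Exponential decay of clusters for the uniform odd subgraph of the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider random subgraphs of $\Z^2$ in which every vertex has odd degree. The uniform odd subgraph is known to have no infinite cluster in a half-plane, and the question for the whole plane has remained open. We prove that there is no infinite cluster and that the size of the cluster of the origin has an exponential tail. More generally, there is $p_0>1/2$ such that the same holds for Bernoulli percolation of any parameter $p\le p_0$ conditioned on all degrees being odd. This covers the contours of the fully frustrated Ising model at every positive temperature. The proof compares the odd subgraph with a planar site model in which faces may create additional connections. A sharp threshold argument bounds the probability of crossing a rectangle slightly longer than a square, and a deterministic lemma on curves takes the place of the Russo--Seymour--Welsh theory. No positive association of the edges is needed. We apply this general result above the critical temperature of the ferromagnet, and treat the remaining temperatures by a chessboard estimate.
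\end{abstract}

\section{Introduction}

Much of planar percolation theory rests on the combination of duality with the FKG inequality. Duality gives information on the crossings of a square, and positive association allows one to glue these crossings into circuits. When the second ingredient is missing, even the absence of an infinite cluster in a symmetric model can be hard to prove, and in general it can fail (see \cite{hm}).

Parity constraints are a simple source of such models. Random subgraphs in which all degrees are even arise from the expansions of the Ising model \cite{gj}. Their percolation properties on $\Z^2$ were studied by Garet, Marchand and Marcovici \cite{gmm}; in particular, the uniform even subgraph has an infinite cluster. Less is known under the opposite constraint.

A set $\omega$ of edges is called an \emph{odd subgraph} if every vertex is incident to an odd number of them. The edges of $\omega$ are \emph{open} and the others are \emph{closed}. For $p\in(0,1)$ and $N$ even, Bernoulli bond percolation on the torus $(\Z/N\Z)^2$, conditioned to be odd, has law
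\begin{equation}\label{model}
\mu_{N,p}(\omega)=\frac{1}{Z_{N,p}}\,\lambda^{|\omega|}\,\mathbf 1_{\{\omega\text{ is odd}\}},\qquad \lambda=\frac p{1-p}.
\end{equation}
We write $\mu_p$ for any subsequential weak limit as $N\to\infty$. For $p=1/2$ the limit is unique, and it is the \emph{uniform odd subgraph} of $\Z^2$.

Whether the uniform odd subgraph percolates is an open problem recorded by Klausen and Kravitz \cite[Section 4]{kk}, who trace it to the study of the Kert\'esz line of the loop $O(1)$ model. Our purpose is to show that it does not, and that it lies in the interior of a phase of exponential decay.

It is convenient to describe odd subgraphs by spins on the set $\F$ of faces of $\Z^2$. Put $J_e=-1$ for the edges $e=\{(2i,j),(2i+1,j)\}$, $i,j\in\Z$, which form a perfect matching, and $J_e=1$ for all other edges. For $\sigma\in\{-1,1\}^\F$, set
\begin{equation}\label{spins}
\omega(\sigma)=\{e:\ J_e\sigma_f\sigma_g=-1,\text{ where $f,g$ are the faces containing $e$}\}.
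\end{equation}
This is an odd subgraph, every odd subgraph of $\Z^2$ has this form, and flipping $\sigma_f$ changes the state of the four sides of $f$. Independent uniform spins give the uniform odd subgraph.

We shall work with a general law $\nu$ for $\sigma$, subject to three conditions. Divide the faces into black and white ones as on a chessboard, so that each edge is a side of exactly one black face. Let $\Lambda_n=[-n,n]^2$.

\begin{hypothesis}\label{h1}
The law of $\omega=\omega(\sigma)$ is invariant under the translations of $\Z^2$ and the rotation by $\pi/2$. Moreover, $\omega$ can be coupled with a configuration $\omega'$, distributed as the complement of $\omega$, so that on each black face either $\omega$ and $\omega'$ agree, or $\omega$ contains at most one side and $\omega'$ contains exactly the remaining sides.
\end{hypothesis}

For a family $X$ of binary variables, let $X^i$ be obtained by flipping the variable $i$. This variable is \emph{pivotal} for an event $A$ if $\mathbf 1_A(X)\ne\mathbf 1_A(X^i)$, and its \emph{influence} $I_i(A)$ is the probability that it is pivotal.

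\begin{hypothesis}\label{h2}
There is a constant $K$ such that $\nu(\sigma^f\in\cdot)\le K\nu(\cdot)$ for every face $f$, and such that the following holds. If $X$ consists of $\sigma$ and of independent Bernoulli variables of parameter $t\in[1/4,1/2]$, independent of $\sigma$, then every non-trivial event $A$ depending on finitely many variables satisfies
\begin{equation}\label{tal}
P(A)\big(1-P(A)\big)\log\frac1{\max_i I_i(A)}\le K\sum_i I_i(A).
\end{equation}
\end{hypothesis}

\begin{hypothesis}\label{h3}
There is a sequence $\alpha_n\to0$ such that, for every event $E$ depending on the edges of $\Lambda_{2n}$,
$$\big|\nu(E\mid \omega\text{ on the edges not contained in }\Lambda_{3n})-\nu(E)\big|\le\alpha_n\quad a.s.$$
\end{hypothesis}

The first condition in Hypothesis \ref{h2} concerns the spins only: the state of an edge is determined by the other edges. Let $\Cl$ be the vertex set of the cluster of the origin, and let $E_n$ be the event that an open path joins $\Lambda_n$ to the boundary of $\Lambda_{2n}$. The general result is the following.

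\begin{theorem}\label{general}
Under Hypotheses \ref{h1} and \ref{h2}, there are $c,C>0$ such that $\nu(E_n)\le Cn^{-c}$ for all $n\ge1$. If Hypothesis \ref{h3} also holds, then the constants can be chosen so that $\nu(|\Cl|\ge k)\le Ce^{-ck}$ for all $k\ge1$.
\end{theorem}

Under (\ref{spins}), the weights in (\ref{model}) become those of Villain's fully frustrated Ising model \cite{villain}, at the inverse temperature $\beta$ given by $e^{-2\beta}=\lambda$. The open edges are those which cross unsatisfied bonds. Let $p_*=1-1/\sqrt2$, which corresponds to the critical point of the \emph{ferromagnetic} Ising model. We distinguish two families:
\begin{enumerate}
\item The \emph{high temperature measures}, $p_*<p\le1/2$, for which we verify the three hypotheses. A finite-size criterion then extends the conclusion slightly beyond $1/2$.
\item The \emph{low temperature measures}, $0<p\le p_*$, for which vertices of degree three are rare enough to allow a path counting argument.
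\end{enumerate}
Together they give our main theorem.

\begin{theorem}\label{main}
There exists $p_0>1/2$ such that, for every $p\in(0,p_0]$, there are $c,C>0$ with
$$\mu_p(|\Cl|\ge k)\le Ce^{-ck},\qquad k\ge1.$$
In particular, the uniform odd subgraph of $\Z^2$ almost surely has no infinite cluster.
\end{theorem}

In the uniform even subgraph, in Bernoulli percolation of parameter $1/2$ and in the uniform odd subgraph, any three edges are independent and open with probability $1/2$. The first model percolates, the second is critical, and by Theorem \ref{main} the third is strictly subcritical. We do not obtain a numerical value for $p_0$, and we make no claim about $p>p_0$.

The closest earlier result is that of Klausen and Kravitz \cite{kk}, who proved that the restriction of the uniform odd subgraph to a half-plane has no infinite cluster. They use the fact that open and closed paths of an odd subgraph cannot cross, and so do we. For other planar models without the FKG inequality, Beffara and Gayet \cite{bg} obtained crossing estimates in a perturbative regime, and Muirhead, Rivera and Vanneuville \cite{mrv} located the phase transition of Gaussian excursion sets. We follow \cite{mrv} in proving a sharp threshold before any gluing of paths, and in bounding influences in the bulk by a count of Burton--Keane type \cite{bk}. The Appendix says more about the relation with \cite{kk} and \cite{mrv}.

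Several other ideas are borrowed. The comparison of pivotal probabilities by local modifications is the method of Aizenman and Grimmett \cite{ag}; see \cite{bbr} for the care that it requires when paths must be vertex-disjoint. The coupling in Hypothesis \ref{h1} is adapted from the one used for even subgraphs in \cite{gmm}. Our lemma on curves combines two known ideas. Bollob\'as and Riordan \cite{br} used the polynomial bound on the length of a path to produce long crossings, and Aizenman and Burchard \cite{ab} used H\"older parametrisations to obtain compactness for lattice curves.

Section \ref{prel} introduces the auxiliary site model and collects the tools that we need. Theorem \ref{general} is proved in Section \ref{proof}. Sections \ref{high} and \ref{low} deal with the high and the low temperature measures, and complete the proof of Theorem \ref{main}. Lemmas \ref{curve} and \ref{criterion} are proved in the Appendix.

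\section{Preliminaries}\label{prel}

Throughout, $c$ and $C$ are positive constants whose values may change from line to line.

We identify the edges and faces of $\Z^2$ with their centres. Let $\T$ be the graph whose \emph{sites} are the vertices, edges and faces of $\Z^2$. In $\T$, each edge is adjacent to its two endpoints, to its two faces, and to the four perpendicular edges with which it shares an endpoint. There are no other adjacencies. Drawn with straight segments, $\T$ is a triangulation of the plane, and adjacent sites are at distance less than $1$.

Given an odd subgraph $\omega$ and $\xi\in\{0,1\}^\F$, we colour \emph{red} the open edges, the vertices of degree three and the faces $f$ with $\xi_f=1$. All other sites are \emph{blue}. Three of the four edges at a vertex have the colour of that vertex. Hence:
\begin{equation}\label{parity}
\text{a common endpoint of two edges of the same colour has that colour.}
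\end{equation}
In particular, a self-avoiding open path, with its two end vertices removed, is a red path of $\T$ for every $\xi$. By planarity, a red path and a blue path cannot cross. Under $P_t$, the spins have law $\nu$ and the $\xi_f$ are independent Bernoulli variables of parameter $t$, independent of the spins.

A \emph{frame} is a coordinate system $(u,v)$ obtained from the standard one by moving the origin to a point of $\Z^2$ and rotating by a multiple of $\pi/4$. In a given frame, $\Cr(w,h)$ is the event that some red path of $\T$ contained in $\{|v|\le h\}$ joins $\{u\le-w\}$ to $\{u\ge w\}$. It depends only on the sites with $|u|\le w+1$ and $|v|\le h$.

To check Hypothesis \ref{h2} we use two known results. The first is the extension by Koehler, Lifshitz, Minzer and Mossel \cite[Theorem 2.2]{klmm} of an inequality of Talagrand \cite{talagrand}, specialised to indicator functions.

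\begin{theorem}\label{klmm}
Let $P$ be a binary Markov random field on a finite graph of maximal degree $\Delta$. Assume that flipping one variable changes the probability of a configuration by a factor at most $b$, and that the heat-bath Glauber dynamics, with rate one at each site, satisfies a logarithmic Sobolev inequality with constant $\rho>0$. Then (\ref{tal}) holds with $K$ depending only on $\Delta$, $b$ and $\rho$.
\end{theorem}

The inequality in \cite{klmm} reads
$$\operatorname{Var}(g)\le C\sum_i\frac{\|L_ig\|_2^2}{1+\log(\|L_ig\|_2/\|L_ig\|_1)},\qquad L_ig=E[g\mid X_j,\ j\neq i]-g.$$
For $g=\mathbf 1_A$, both $\|L_ig\|_1$ and $\|L_ig\|_2^2$ are comparable to $I_i(A)$, which gives the form stated above.

The second result is due to Martinelli, Olivieri and Schonmann \cite{mos} (see also \cite{mo}). It is not needed for the uniform odd subgraph.

\begin{theorem}\label{mos}
Consider a translation-invariant, finite-range interaction on $\Z^2$ with a finite spin space. Let $\nu_V^\tau$ be its Gibbs measure in a finite set $V$ with boundary condition $\tau$, and $\nu^\tau_{V,U}$ the marginal on $U\subset V$. Suppose that, for all $U\subset V$ and all $\tau,\tau'$,
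\begin{equation}\label{wm}
\|\nu^\tau_{V,U}-\nu^{\tau'}_{V,U}\|_{TV}\le C\sum_{f\in U}e^{-c\dist(f,V^c)}.
\end{equation}
Then there is $L_0$ such that the Glauber dynamics satisfies a logarithmic Sobolev inequality uniformly over all squares whose side is a multiple of $L_0$ and over all boundary conditions.
\end{theorem}

We end with two lemmas whose proofs are in the Appendix. The first says that every lattice path crosses some elongated rectangle in the long direction. We write $\osc$ for the difference between the maximum and the minimum of a function. The second is a standard finite-size criterion.

\begin{lemma}\label{curve}
For every $q>2$ there is $\delta_q>0$ with the following property. Let $\gamma$ be a path in $\Z^2$, viewed as a polygonal curve, with $N\ge1$ edges and Euclidean diameter $d$. Then there are a subarc $\gamma'$ and a frame $(u,v)$ such that
$$\osc_{\gamma'}u-\osc_{\gamma'}v\ge\delta_q\,d\,N^{-1/q}.$$
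\end{lemma}

\begin{lemma}\label{criterion}
Let $\varepsilon_0=32^{-49}$, and let $\mu$ be a translation-invariant law on edge configurations of $\Z^2$. Suppose that, for some $n$ and all $k$, any $k$ distinct translates of $E_n$ by vectors of $7n\Z^2$ occur simultaneously with probability at most $\varepsilon_0^k$. Then $|\Cl|$ has an exponential tail under $\mu$.
\end{lemma}

\section{Proof of the general result}\label{proof}

In this section Hypotheses \ref{h1} and \ref{h2} are in force. We begin with the bound that symmetry gives at $t=1/2$.

\begin{proposition}\label{half}
In every frame, $P_{1/2}(\Cr(w,h))\le1/2$ whenever $h\ge1$ and $w\ge h+4$.
\end{proposition}

\begin{proof}
Let $(\omega,\omega')$ be the coupling of Hypothesis \ref{h1}, taken independent of $\xi$. We first show that a red crossing for $(\omega,\xi)$ can be followed closely by one for $(\omega',\xi)$.

Say that two open edges of $\omega$ are \emph{linked} if they share an endpoint, or if they are opposite sides of a red face whose other two sides are closed. A red path gives a chain of distinct, successively linked edges: keep only its edges, insert a third side of a face where necessary, and erase loops.

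Call an edge of $\omega\setminus\omega'$ \emph{lost}. A lost edge $e$ is the only open side of its black face. By parity, at each endpoint of $e$ the two edges which are not sides of that face have the same state. They are sides of one black face, so neither is lost. Suppose that $e$ is linked to another edge through a face. This must be its white face, and the two sides of that face which meet $e$ are closed. Then no other open edge meets $e$, so $e$ has only one link.

It follows that a lost edge in the interior of the chain is linked to both neighbours through its endpoints, and that these neighbours are not lost. Replace each such edge by the other three sides of its black face, which belong to $\omega'$, and discard the first and last edges if they are lost. By (\ref{parity}) we obtain a red path for $(\omega',\xi)$. It stays within distance $3$ of the original path, and its ends are within distance $3$ of the original ends.

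At $t=1/2$, the red sites of $(\omega',\xi)$ have the law of the blue sites of $(\omega,\xi)$. After a rotation by $\pi/2$, we see that $P_{1/2}(\Cr(w,h))$ is at most the probability that a blue path in $\{|u|\le h+3\}$ joins $\{v\le-w+3\}$ to $\{v\ge w-3\}$. Since $w\ge h+4$, this event is disjoint from $\Cr(w,h)$.
\end{proof}

The main step is to turn this into a polynomial bound by lowering $t$.

\begin{proposition}\label{poly}
There are $\theta,C>0$ such that, in every frame and for all $h,m\ge1$,
$$P_{1/4}\big(\Cr(h+m,h)\big)\le Cm^{-\theta}.$$
\end{proposition}

To prove it we shall bound the influence of each spin by influences of variables in which the crossing event is increasing. In the bulk these will be the $\xi_f$. Near the boundary of the rectangle we introduce further variables for this purpose.

Put $\ell=2000$. Fix a frame and numbers $W,H\ge10\ell$, and let $Q=\{|u|\le W,\ |v|\le H\}$. Attach a variable $\zeta^+_z$ to each site $z\in Q$ with $|u|>W-2\ell$, and a variable $\zeta^-_z$ to each site $z\in Q$ with $|v|>H-2\ell$. Under $P_t$ these are Bernoulli variables of parameter $t$, independent of each other and of $(\sigma,\xi)$. The \emph{modified colouring} is obtained as follows:
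\begin{enumerate}
\item sites with $\zeta_z^+=1$ are made red, and afterwards sites with $\zeta^-_z=0$ are made blue;
\item the two half-strips $\{\pm u>W,\ |v|\le H\}$ are made red, and the two half-planes $\{\pm v>H\}$ are made blue.
\end{enumerate}
Let $A$ be the event that the two half-strips are joined by a red path in the modified colouring. Since $\T$ is a triangulation, $A$ fails if and only if the two half-planes are joined by a blue path. We call $\xi,\zeta^+,\zeta^-$ the \emph{auxiliary variables}. The event $A$ depends on finitely many variables and is increasing in the auxiliary ones. Each variable is located at the site that indexes it, and affects only colours within distance $1$ of that site.

We need three lemmas. The first provides the paths for a local modification. Its connectivity assertion is what allows us to respect the parity constraints.

\begin{lemma}\label{routing}
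Take coordinates $(x,y)$ parallel to the lattice and centred at a face $f$, so that vertices have half-integer coordinates. Let $O$ be the subgraph of the lattice induced by the octagon
$$|x|<800,\qquad |y|<800,\qquad |x|+|y|\le1200.$$
Let $z_1,\dots,z_4$ be distinct vertices of $O$, each with a neighbour outside $O$. Then there are four vertex-disjoint paths in $O$, joining these vertices to the corners of $f$ in some order, such that $O$ remains connected when their edges and the sides of $f$ are deleted.
\end{lemma}

\begin{proof}
Choose an even integer $a\in(420,780)$ at distance more than $20$ from each number $|x(z_i)|$. This is possible because at most $84$ of the $179$ candidates are excluded. Put $b=1200-a$. The octagon is the disjoint union of the rectangle $O_0=\{|x|<a,\ |y|<b\}$ and four \emph{caps}, given by $\pm x>a$ and $\pm y>b$. Each $z_i$ satisfies either $|x|>a+20$ and $|y|<b-20$, or $|y|>b+20$ and $|x|<a-20$.

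Call a row or column a \emph{track} if the absolute value of its coordinate belongs to $\{\frac12,\frac52,\frac92,\dots\}$, and a \emph{free line} otherwise. The outermost rows and columns of $O_0$ are free lines. Let $\Gamma$ be the rectangular grid whose vertices are the intersections of tracks in $O_0$, and whose edges are the track segments between consecutive intersections. The corners of $f$ are vertices of $\Gamma$.

\emph{Paths in the caps.} We describe the cap $x>a$; the others are treated by symmetry. The vertices $z_i$ in it are the rightmost ones of their rows, so they have distinct heights $y_1<\dots<y_k$, with $k\le4$. Define $y_j'$ successively as the smallest height of a track with $y'_j\ge y_j$ and, for $j>1$, $y'_j>y'_{j-1}$. Then $y'_j\le y_j+j$, so $|y_j'|<b-16$. Put $x_j=a-\frac32+2j$.

The $j$th path goes west to the column $x_j$, north to the row $y'_j$, and west to the vertex $(a-\frac32,y_j')$ of $\Gamma$. It stays in $O$, because $x_j<a+7$. These paths are disjoint. Indeed, let $i<j$. In the region $x\ge x_j$, the $i$th path has height $y_i<y_j$. In the region $x<x_j$, the $j$th path has height $y'_j>y'_i$.

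\emph{Paths in the rectangle.} We have reached four distinct vertices of $\Gamma$. We claim that no set $S$ of at most three vertices separates them from the corners of $f$ in $\Gamma$.

From each arrival vertex, take the inward segment consisting of four vertices of $\Gamma$. These four segments are disjoint, so one avoids $S$. One of the four perpendicular tracks through its vertices also avoids $S$. The same argument applies to the four vertical segments that lead away from the corners of $f$. Finally, two tracks avoiding $S$ either meet, or are both crossed by a third track avoiding $S$. This proves the claim.

By Menger's theorem, the four paths can be continued disjointly in $\Gamma$ to the four corners of $f$. Being disjoint, they contain no side of $f$.

\emph{Connectivity.} Delete the edges of the paths and the sides of $f$. No edge of a free line in $O_0$ has been deleted, and these lines form a connected set. Every other vertex of $O_0$ is a vertex of $\Gamma$. If it is not a corner of $f$, it has at least three edges leading to free lines, and at most two have been deleted. A corner of $f$ has two such edges, and only one has been deleted. Thus $O_0$ is still connected.

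In the cap $x>a$, take a row with $|y|<400$ whose height is none of the $y_j,y_j'$. It is intact in the cap, leads to $O_0$ and meets every column of the cap. The columns other than $x_1,\dots,x_k$ are intact too, so they are connected to $O_0$. Now consider a vertex of the column $x_j$. If its west edge has been deleted, then it lies on one of the paths, and its north edge belongs to $O$ and has not been deleted. We can therefore move north until we find an intact west edge. This edge leads to the column $x_j-1$, which is already connected to $O_0$.
\end{proof}

\begin{lemma}\label{local}
There is $C$, depending only on $K$, such that for every face $f$ and every $t\in[1/4,1/2]$,
$$I_{\sigma_f}(A)\le C\sum_j I_j(A),$$
where $j$ runs over the auxiliary variables within distance $\ell$ of $f$.
\end{lemma}

\begin{proof}
Let $D$ be the closed disc of radius $\ell$ around $f$. Flipping any given set of variables in $D$ changes probabilities by a bounded factor. It is therefore enough to prove the following deterministic statement: if $\sigma_f$ is pivotal, then the variables in $D$ can be changed so that an auxiliary variable in $D$ is pivotal. Recall that $\sigma_f$ affects only the sides and corners of $f$.

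Suppose first that $|v(f)|>H-\ell$. Give $\sigma_f$ the value for which $A$ occurs. Set $\zeta^-_z=0$, one site at a time, for the sides and corners $z$ of $f$ that lie in $Q$. At the end, every red site is also red in the original configuration with the other value of $\sigma_f$. So $A$ fails, and one of the $\zeta_z^-$ was pivotal at some step. If $|u(f)|>W-\ell$, start instead with the value for which $A$ fails, and set $\zeta^+_z=1$ in the same way.

In the remaining case $D\subset Q$. Fix the variables outside $D$, and suppose that no auxiliary variable in $D$ is pivotal, whatever the values of the variables in $D$. Then $\mathbf 1_A$ is a function $\Phi(\sigma)$ of the spins in $D$ alone. There are $\sigma^1,\sigma^0$, differing only at $f$, with $\Phi(\sigma^1)=1$ and $\Phi(\sigma^0)=0$. Set $\zeta^+=0$ and $\zeta^-=1$ throughout $D$, so that the colouring in $D$ is unmodified. Let $O$ be the octagon of Lemma \ref{routing}.

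Take the spins $\sigma^1$ and make all faces in $D$ blue. There is a red path joining the half-strips. It visits a side or a corner of $f$, since otherwise it would survive the flip of $\sigma_f$. By (\ref{parity}), we may insert vertices so that, within distance $\ell-1$ of $f$, it alternates between vertices and edges. Let $z_1$ and $z_2$ be its first and last vertices in $O$. Let $\gamma_1$ be the part before the first of these visits, and $\gamma_2$ the part after the last. Both $z_1$ and $z_2$ have a neighbour outside $O$. They are distinct, since otherwise $\gamma_1,z_1,\gamma_2$ would form a path that survives the flip.

Next take the spins $\sigma^0$ and make all faces in $D$ red. The same argument, applied to a blue path joining the half-planes, gives distinct blue vertices $z_3,z_4$ and blue pieces $\gamma_3,\gamma_4$. The colours of the $z_i$ do not depend on $\sigma_f$, so all four are distinct. The pieces $\gamma_i$ contain no vertex of $O$, no edge of $O$ and no face in $D$.

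Let $\pi_1,\dots,\pi_4$ be the paths of Lemma \ref{routing}, with $\pi_i$ starting at $z_i$. We prescribe that $\pi_1$, $\pi_2$ and the horizontal sides of $f$ be open, and that $\pi_3$, $\pi_4$ and the vertical sides of $f$ be closed. By the connectivity assertion, each prescribed edge lies on a cycle of $O$ that contains no other prescribed edge. Flipping the spins enclosed by this cycle changes exactly the edges of the cycle. Hence we can meet all the prescriptions by changing spins in $D$, without changing any edge outside $O$. Call the resulting spins $\sigma^*$.

The pieces $\gamma_i$ keep their colours. By (\ref{parity}), $\gamma_1$ and $\gamma_2$ are now joined by red paths to horizontal sides of $f$, while $\gamma_3$ and $\gamma_4$ are joined by blue paths to vertical sides. Taking $\xi_f=1$ shows that $\Phi(\sigma^*)=1$, and taking $\xi_f=0$ shows that $\Phi(\sigma^*)=0$. This is a contradiction.
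\end{proof}

The third lemma concerns the unmodified colouring. For a face $g$ and $r\ge20$, let $S_g(r)$ be the following event. After the site $g$ is removed, there are two sides of $g$ which are both joined by red paths to the exterior of the disc of radius $r/2$ around $g$, but are not joined to each other by a red path in this disc. By translation invariance, $P_t(S_g(r))$ does not depend on $g$.

\begin{lemma}\label{saddle}
We have $\displaystyle\int_0^1P_t(S_g(r))\,dt\le 40/r$.
\end{lemma}

\begin{proof}
Realise all the $P_t$ together by setting $\xi_f=\mathbf 1_{\{U_f\le t\}}$, with independent uniform variables $U_f$. Since $S_g(r)$ does not depend on $\xi_g$, the integral is the probability that $S_g(r)$ occurs at time $t=U_g$.

Let $s=\lfloor r/4\rfloor$ and let $B$ be the lattice square $[0,s]^2$. Its $8s$ boundary sites are vertices and edges, so their colours do not depend on $t$. The number of red clusters of $B$ that contain a boundary site is therefore at most $8s$ and is non-increasing in $t$. For a face $g$ of $B$, the square $B$ is contained in the disc of radius $r/2$ around $g$. If $S_g(r)$ occurs at time $U_g$, then two such clusters merge at that time. This happens for at most $8s$ of the $s^2$ faces, so the integral is at most $8/s$.
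\end{proof}

\begin{proof}[Proof of Proposition \ref{poly}]
Put $r=\lfloor\sqrt m/3\rfloor$. We may assume that $r$ is larger than any given constant, and in particular that $r\ge10\ell$. The events
$$\Cr_k=\Cr(h+m-4rk,\ h+4rk),\qquad 0\le k\le r,$$
increase with $k$. Since $m-8r^2\ge4$, Proposition \ref{half} gives $P_{1/2}(\Cr_k)\le1/2$ for all of them. Choose $k<r$ such that
\begin{equation}\label{tel}
\int_0^1P_t(\Cr_{k+1}\setminus\Cr_k)\,dt\le\frac1r.
\end{equation}
Define $A$ with $W=h+m-4rk-2r$ and $H=h+4rk+2r$. Then
\begin{equation}\label{sand}
\Cr_k=\Cr(W+2r,H-2r)\subset A\subset\Cr(W-2r,H+2r)=\Cr_{k+1}.
\end{equation}
The first inclusion holds because no site with $|v|\le H-2r$ is made blue. The second holds because no site with $|u|\le W-2r+1$ is made red.

Let $t\in[1/4,1/2]$. We bound the influence of a variable $i$ according to its location. By Hypothesis \ref{h2}, $I_i(A)$ is at most a constant times either of
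$$P_t(X\in A,\ X^i\notin A),\qquad P_t(X\notin A,\ X^i\in A).$$
\begin{itemize}
\item If $|v|>H-r$, the variable does not affect $\Cr_k$. By (\ref{sand}), the first of these two events is contained in $\Cr_{k+1}\setminus\Cr_k$.
\item If $|u|>W-r$, the variable does not affect $\Cr_{k+1}$. By (\ref{sand}), the second event is contained in $\Cr_{k+1}\setminus\Cr_k$.
\item Otherwise, every auxiliary variable within distance $\ell$ of $i$ is some $\xi_g$, and the colouring is unmodified within distance $r/2+1$ of $g$. If $\xi_g$ is pivotal, then $S_g(r)$ occurs. Using Lemma \ref{local} when $i$ is a spin, we get $I_i(A)\le CP_t(S_g(r))$.
\end{itemize}
Thus (\ref{tel}) and Lemma \ref{saddle} give
$$\int_{1/4}^{1/2}\max_iI_i(A)\,dt\le\frac Cr.$$
For large $r$, it follows that $\max_iI_i(A)\le r^{-1/2}$ on a subset $G$ of $[1/4,1/2]$ of measure at least $1/8$.

Russo's formula, applied conditionally on the spins, and Lemma \ref{local} give
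$$\frac d{dt}P_t(A)=\sum_{j\text{ auxiliary}}I_j(A)\ge c\sum_{\text{all }i}I_i(A).$$
We may assume $P_{1/4}(A)>0$. By (\ref{sand}), $P_t(A)\le1/2$ for $t\le1/2$. Hence (\ref{tal}) yields $\frac d{dt}\log P_t(A)\ge c\log r$ on $G$, and this derivative is non-negative elsewhere. Integrating, we find $P_{1/4}(A)\le r^{-c/8}$. Since $\Cr_0\subset A$, the proposition follows.
\end{proof}

It remains to pass from rectangles to annuli. Because the bound of Proposition \ref{poly} is polynomial, a union bound is enough.

\begin{proof}[Proof of Theorem \ref{general}]
Fix $q>2$ so large that $6/q<\theta(1-2/q)$, and put
$$s=\Big\lfloor\frac{\delta_q}{20}\,n\,(25n^2)^{-1/q}\Big\rfloor.$$
For large $n$ we have $s\ge cn^{1-2/q}\ge1$. On $E_n$, there is a self-avoiding open path in $\Lambda_{2n}$ with diameter at least $n$ and at most $25n^2$ edges. By Lemma \ref{curve}, it has a subarc $\gamma'$ with $\osc_{\gamma'}u\ge\osc_{\gamma'}v+20s$ in some frame.

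Move the origin of this frame to a point of $s\Z^2$ within distance $s$ of the centre of the bounding rectangle of $\gamma'$ in the coordinates $(u,v)$. Choose a multiple $h$ of $s$ with
$$\tfrac12\osc_{\gamma'}v+s\le h<\tfrac12\osc_{\gamma'}v+2s.$$
Then $\gamma'$ lies in $\{|v|\le h\}$ and meets both of the sets $\{\pm u\ge h+7s\}$. Shorten it by at most $1$ at each end, so that it begins and ends at midpoints of edges. By (\ref{parity}) it is now a red path, so $\Cr(h+s,h)$ occurs for every $\xi$.

There are at most $C(n/s)^3$ choices for the frame and for $h$. By Proposition \ref{poly},
$$\nu(E_n)\le C(n/s)^3s^{-\theta}\le Cn^{6/q-\theta(1-2/q)},$$
which is the first assertion.

Under Hypothesis \ref{h3}, choose $n$ with $\nu(E_n)+\alpha_n\le\varepsilon_0$. The translates of $E_n$ by non-zero vectors of $7n\Z^2$ depend only on edges outside $\Lambda_{3n}$. Successive conditioning gives the assumption of Lemma \ref{criterion}, and the second assertion follows.
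\end{proof}

\section{Exponential decay for the high temperature measures}\label{high}

For a finite set $V\subset\F$, let $\nu_V^\tau$ be the law on spin configurations equal to $\tau$ outside $V$ with weights
$$\exp\Big(\beta\sum_eJ_e\sigma_f\sigma_g\Big),\qquad e^{-2\beta}=\lambda.$$
The sum is over the sides $e$ of faces in $V$, and $f,g$ are the faces containing $e$.

Two odd subgraphs that agree outside a box differ by an even subgraph of that box, that is, by the boundary of a set of its faces. This gives the following property for every $p\in(0,1)$.
\begin{itemize}
\item[(G)] Under $\mu_p$, given the edges not contained in $\Lambda_n$, the conditional law of $\omega$ is the image under (\ref{spins}) of some $\nu_V^\tau$, where $V$ is the set of faces of $\Lambda_n$.
\end{itemize}
Indeed, the conditional law in the box has this form on all large tori, and it depends only on the edges incident to the box. So the property passes to weak limits.

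\begin{proposition}\label{check}
Let $p_*<p\le1/2$. Then $\mu_p$ is the law of $\omega(\sigma)$ under a measure $\nu$ that satisfies Hypotheses \ref{h1}, \ref{h2} and \ref{h3}.
\end{proposition}

In this range $0\le\beta<\beta_c=\frac12\log(1+\sqrt2)$. We use a comparison with the ferromagnet due to Newman \cite{newman}, and recall its proof.

\begin{lemma}\label{mixing}
For $0\le\beta<\beta_c$, the measures $\nu^\tau_V$ satisfy (\ref{wm}).
\end{lemma}

\begin{proof}
Regard the faces as the vertices of the dual lattice. Occupy each satisfied bond that meets $V$ independently with probability $1-e^{-2\beta}$. Let $\phi_V$ be the wired random-cluster measure of the ferromagnet at inverse temperature $\beta$. The occupied bonds have law $\phi_V$ conditioned on the event that they can all be satisfied simultaneously, given $\tau$. This event is decreasing.

Sample the bonds for $\tau$, for $\tau'$ and for $\phi_V$ one at a time, using common uniform variables. Reveal only bonds incident to the cluster of $V^c$ in the third configuration. By the FKG property of $\phi_V$, the first two configurations stay below the third.

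When the exploration stops, the bonds between this cluster and the remaining faces are vacant in all three configurations. For both $\tau$ and $\tau'$, the spins on the remaining faces then have the Ising law with couplings $J$ and free boundary condition. Hence the left-hand side of (\ref{wm}) is at most $\sum_{f\in U}\phi_V(f\leftrightarrow V^c)$. Each term is the magnetisation of the ferromagnet at $f$ with plus boundary condition. For $\beta<\beta_c$, it decays exponentially in $\dist(f,V^c)$ (see \cite[Theorem 2.1]{dt}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{check}]
By Lemma \ref{mixing}, there is a unique infinite-volume Gibbs measure $\nu$, and $\nu_V^\tau\to\nu$ uniformly in $\tau$ on local events. By (G), $\mu_p$ is the law of $\omega(\sigma)$ under $\nu$. The same two facts give Hypothesis \ref{h3}, with $\alpha_n=Cn^2e^{-cn}$.

The invariance in Hypothesis \ref{h1} is inherited from the tori. To construct the coupling, condition on the white spins. The black spins are then independent. Each black face has two possible patterns of open sides, which are complementary. If they have $k$ and $4-k$ sides, with $k\le2$, their probabilities are proportional to $\lambda^k$ and $\lambda^{4-k}$.

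The complement of $\omega$ is obtained by flipping all black spins, so its conditional law is the product law with these two probabilities interchanged. Couple the two laws maximally on each black face. For $k=2$ the patterns always agree. For $k\le1$, since $\lambda\le1$, they can disagree only when $\omega$ has the pattern with $k$ sides. This is the required coupling.

The first condition in Hypothesis \ref{h2} holds with the constant $e^{8\beta}$. For the second, we need a logarithmic Sobolev inequality for $\nu_V^\tau$, uniformly along a sequence of squares exhausting $\F$. For $\beta=0$ this is the inequality for product measures. For $\beta>0$, group the spins in $2\times2$ blocks to make the interaction translation-invariant, and apply Lemma \ref{mixing} and Theorem \ref{mos}. The Dirichlet forms for block updates and for single-spin updates are comparable, so we obtain the inequality for the latter.

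By tensorisation, it persists when independent Bernoulli variables of parameter $t\in[1/4,1/2]$ are added. Theorem \ref{klmm} now gives (\ref{tal}) in these squares with a uniform constant. The event $A$ depends on finitely many variables, so we may pass to the limit.
\end{proof}

Theorem \ref{general} therefore proves Theorem \ref{main} for $p_*<p\le1/2$. The next result takes us beyond $1/2$.

\begin{proposition}\label{beyond}
There is $p_0>1/2$ such that $|\Cl|$ has an exponential tail under $\mu_p$ for every $p\in[1/2,p_0]$.
\end{proposition}

\begin{proof}
Choose $n$ with $\mu_{1/2}(E_n)<\varepsilon_0$, and let $V$ be the set of faces of $\Lambda_{3n}$. At $\beta=0$ we have $\nu_V^\tau(E_n)=\mu_{1/2}(E_n)$ for every $\tau$. As $\tau$ varies, these probabilities form a finite family of continuous functions of $\beta\in\R$. They all stay below $\varepsilon_0$ when $|\beta|$ is small. By (G) and successive conditioning, Lemma \ref{criterion} applies.
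\end{proof}

\section{Exponential decay for the low temperature measures}\label{low}

We now assume $0<p\le p_*$, which means that $\lambda\le\sqrt2-1$. The following proposition completes the proof of Theorem \ref{main}.

\begin{proposition}\label{lowprop}
For $0<p\le p_*$, the variable $|\Cl|$ has an exponential tail under $\mu_p$.
\end{proposition}

Its proof rests on a bound for the vertices of degree three.

\begin{lemma}\label{chess}
For every finite set $S\subset\Z^2$,
$$\mu_p(\text{all vertices of $S$ have degree three})\le\lambda^{|S|}.$$
\end{lemma}

\begin{proof}
Cut the torus into two halves along two opposite horizontal or vertical lines through centres of faces. Given the edges that cross these lines, the halves are independent under $\mu_{N,p}$, and their laws are mirror images of each other. So the measure is reflection positive. The chessboard estimate (\cite{fils}; see also \cite[Theorem 5.8]{biskup}) then gives
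$$\mu_{N,p}(\deg=3\text{ on }S)\le\mu_{N,p}(\deg=3\text{ everywhere})^{|S|/N^2}.$$
A configuration with all degrees equal to three has $3N^2/2$ edges. Its complement is odd and has $N^2/2$ edges. Therefore
$$\mu_{N,p}(\deg=3\text{ everywhere})=\lambda^{N^2}\mu_{N,p}(\deg=1\text{ everywhere})\le\lambda^{N^2},$$
and we conclude by letting $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lowprop}]
Call a self-avoiding path \emph{induced} if no two non-consecutive vertices of it are adjacent in $\Z^2$. Record its turns as a word in the letters $L,R,S$, for left, right and straight. The word of an induced path contains none of $LL$, $RR$ and $LSLSLS$.

The words that avoid $LL$ and $RR$ are described by an irreducible $3\times3$ matrix with largest eigenvalue $1+\sqrt2$. Forbidding one more admissible word strictly lowers the exponential growth rate \cite[Corollary 4.4.9]{lm}. Hence there is $\kappa<1+\sqrt2$ such that at most $C\kappa^j$ induced paths with $j$ vertices start at a given point. Note that $\kappa\lambda<1$.

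Let $n\ge3$. On $E_n$, the interior vertices of an open path form a connected set of vertices of degree three in $\Lambda_{2n}$, two of which are at distance at least $n-2$. A shortest path between these two within the set is induced. So $\Lambda_{2n}$ contains an induced path of $n-1$ vertices, all of degree three.

For distinct translates of $E_n$ by vectors of $7n\Z^2$, these paths are disjoint. By Lemma \ref{chess}, any $k$ such translates occur simultaneously with probability at most
$$\big(Cn^2(\kappa\lambda)^{n-1}\big)^k.$$
For large $n$ this is at most $\varepsilon_0^k$, and Lemma \ref{criterion} applies.
\end{proof}

\appendix
\section{Appendix}

We prove the two lemmas of Section \ref{prel}, and then compare our argument with those of \cite{kk} and \cite{mrv}.

\begin{proof}[Proof of Lemma \ref{curve}]
For a continuous curve $g:[0,1]\to\R^2$, let $\Psi(g)$ be the maximum of $\osc_{g(I)}u-\osc_{g(I)}v$ over all frames and closed intervals $I\subset[0,1]$. The functional $\Psi$ is non-negative and continuous for the uniform norm.

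We claim that $\Psi(g)>0$ if $g$ is not constant. Suppose that $\Psi(g)=0$, and write $g=(x,y)$. On every interval we have
\begin{equation}\label{widths}
\osc x=\osc y,\qquad \osc(x+y)=\osc(x-y).
\end{equation}
Let $w>0$ be the oscillation of $x$ on $[0,1]$, and let $I$ be a shortest closed interval on which $\osc x=w$. By (\ref{widths}), it is also a shortest interval on which $\osc y=w$. So $x$ and $y$ attain their extreme values over $I$ only at its endpoints.

Translations and reflections in the axes preserve (\ref{widths}). We may thus assume that the endpoints of $I$ are mapped to $(0,0)$ and $(w,w)$, and its interior into $(0,w)^2$. Then $\osc(x+y)=2w>\osc(x-y)$ on $I$, a contradiction. This proves the claim.

Let $\mathcal K$ be the set of curves of diameter $1$ with $g(0)=0$ and $|g(s)-g(s')|\le|s-s'|^{1/q}$ for all $s,s'$. It is compact by the Arzel\`a--Ascoli theorem, so $\delta_q=\min_{\mathcal K}\Psi$ is positive.

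Now parametrise $\gamma$ by arc length. Choose an interval $I\subset[0,N]$ that maximises $\diam\gamma(I)/|I|^{1/q}$, and call the maximum $\rho$. It is attained, because the ratio is at most $|I|^{1-1/q}$, which vanishes as $|I|\to0$. The whole path gives $\rho\ge dN^{-1/q}$. A single edge gives $\rho\ge1$, which forces $|I|\ge1$. Hence
$$\diam\gamma(I)=\rho|I|^{1/q}\ge dN^{-1/q}.$$
Reparametrise $\gamma|_I$ affinely on $[0,1]$, translate it to start at $0$, and divide it by its diameter. By the maximality of $I$, the resulting curve belongs to $\mathcal K$. Its value of $\Psi$ is at least $\delta_q$, and scaling back gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{criterion}]
Call $z\in\Z^2$ \emph{bad} if the translate of $E_n$ by $nz$ occurs. Suppose that $|\Cl|\ge kn^2$ with $k\ge26$. Then $\Cl$ is not contained in any translate of $\Lambda_{2n}$, so every $z$ for which $nz+[0,n)^2$ meets $\Cl$ is bad. These points form a connected set that contains the origin and has at least $k$ elements.

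There are at most $16^k$ connected sets of $k$ points containing the origin. Each has at least $k/49$ points that are congruent modulo $7\Z^2$. Therefore $\mu(|\Cl|\ge kn^2)\le16^k\varepsilon_0^{k/49}=2^{-k}$.
\end{proof}

\noindent\textbf{Relation with earlier results without FKG}

\medskip

\noindent The uniform odd subgraph is not positively associated. At a given vertex, the event that both horizontal edges are open and the event that both vertical edges are open are increasing and have probability $1/4$ each, but they are disjoint. Zhang's non-coexistence argument is therefore unavailable.

The argument of \cite{kk} uses translation invariance, ergodicity and the finiteness of the number of infinite clusters. These properties do not suffice in the whole plane, as the uniform spanning tree and the examples of \cite{hm} show. Our additional input is Lemma \ref{local}, which shows that the odd subgraph is strictly less connected than the site model at $t=1/2$. This is also the source of the exponential decay. We prove nothing about percolation in that site model itself.

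The results of \cite{mrv} concern events that are monotone in an underlying Gaussian field, whereas our crossing events are not monotone in the spins. There, influences near the boundary are handled by an argument of Harris, and crossings are glued by a sprinkled version of the Russo--Seymour--Welsh theory. Here the choice of rectangle in (\ref{tel}) gives a polynomial bound on the boundary influences. That bound is what allows Lemma \ref{curve} and a union bound to replace the gluing.

\end{document}
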